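\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ex}[thm]{Example}

\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Pic}{Pic}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fn}{{\mathfrak n}}
\newcommand{\fM}{{\mathfrak M}}
\newcommand{\dd}{{\mathrm d}}
\newcommand{\prolim}[1]{\underset{#1}{\text{``$\lim$''}}\,}

\begin{document}

\title[Line bundles on smooth affinoids]{An elementary proof of the non-archimedean Bass--Quillen theorem in rank one}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Kerz, Saito and Tamme showed that the Picard group of a smooth affinoid algebra over a complete non-archimedean field is pro-homotopy invariant. We deduce this from the factoriality of Tate algebras by a short argument in commutative algebra, without sheaf cohomology, integral models or higher $K$-theory. The argument also applies to $K_0$.
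\end{abstract}

\maketitle

\section*{Introduction}

Over a regular noetherian ring $A$ every invertible $A[t]$-module is extended from $A$. This is the rank one case of the Bass--Quillen conjecture, and the present note concerns its counterpart in rigid geometry.

Fix a complete, non-trivially valued non-archimedean field $K$ and an element $\pi\in K$ with $0<|\pi|<1$. If $A$ is a smooth affinoid $K$-algebra, one cannot simply put the ring $A\langle t\rangle$ of functions on the relative unit disc in place of $A[t]$, see \cite{Ge} and \cite[Ex.~2]{KST}.

\begin{ex}[Gerritzen]\label{ex.ger}
If $K$ is discretely valued with uniformizer $\pi$ and $A=K\langle x,y\rangle/(y^2-x^3-\pi)$, then some invertible $A\langle t\rangle$-module is not extended from $A$.
\end{ex}

The main theorem of \cite{KST}, Theorem~4 there, says that the defect disappears on a smaller disc, whose radius does not depend on the module.

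\begin{thm}[Kerz--Saito--Tamme]\label{thm.pic}
Let $A$ be a smooth affinoid $K$-algebra. There is an integer $n\ge 0$ such that the base change of every invertible $A\langle t\rangle$-module $L$ along $t\mapsto\pi^nt$ is isomorphic to $(L/tL)\otimes_AA\langle t\rangle$. Equivalently, we have an isomorphism of pro-abelian groups
\[
\Pic(A)\xrightarrow{\sim}\prolim{t\mapsto\pi t}\Pic(A\langle t\rangle).
\]
\end{thm}

We know of two earlier proofs in this generality. The original one starts from Bartenwerfer's theorem \cite{B1,B2} that the higher cohomology of the sheaf of power bounded functions on a smooth affinoid is killed by a non-zero scalar. It passes to sheaves of units by an infinite approximation process and concludes with van der Put's base change theorem \cite{vdP}.

The second is contained in recent work of Dahlhausen and Zhou \cite[Thm.~A]{DZ}. They prove weak pro-homotopy invariance for the whole continuous $K$-theory of $A$, from which Theorem~\ref{thm.pic} follows on taking a direct summand of $K_0$. Their work is the closest to ours. They perturb finite maps from an integral model to a formal polydisc, and they use derived Noether differents to show that a power of $\pi$ annihilates the singularity category of the model. This is combined with Raynaud--Gruson theory, localization sequences, and a homotopy invariance theorem for the $K$-theory of stable $\infty$-categories.

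We also perturb finite maps and use Noether differents, and we claim no novelty for this part, which is Section~\ref{sec.diff}. We need only the classical different of $A$ itself. The new step is Proposition~\ref{prop.transfer} in Section~\ref{sec.transfer}, which replaces all the cohomological and $K$-theoretic input. Given a finite flat map from a Tate algebra $T$ to $A$, we substitute for $t$ a generic linear form $u_0+\sum a_iu_i$ with coefficients in $A$ and view the resulting module over $T\langle u_0,\dots,u_m\rangle$. This is again a Tate algebra, so the module has trivial determinant. Specializing the $u_i$ then shows that the class of $L$ is unchanged when $t$ is moved by a suitable element of the different. Theorem~\ref{thm.pic} follows in a few lines in Section~\ref{sec.pic}.

If one omits the determinant, one gets the following result, as explained in Section~\ref{sec.k0}.

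\begin{thm}\label{thm.k0}
Every smooth affinoid $K$-algebra $A$ satisfies
\[
K_0(A)\xrightarrow{\sim}\prolim{t\mapsto\pi t}K_0(A\langle t\rangle).
\]
\end{thm}

This is the degree zero part of \cite[Thm.~A]{DZ}. For discretely valued $K$ and regular $A$ with a regular model the same conclusion is \cite[Thm.~6]{KST}. We do not treat regular algebras which are not smooth; these exist only over imperfect fields.

\subsection*{Notations}
As in \cite{KST}, smoothness of an affinoid algebra $A$ means regularity of $A\otimes_KF$ for every finite field extension $F/K$. Homomorphisms of affinoid algebras are $K$-linear. We write $A^\circ$ for the ring of power bounded elements, so that $A=A^\circ[1/\pi]$, and $\Omega$ for the usual algebraic K\"ahler differentials. A Tate algebra is an algebra of the form $K\langle x_1,\dots,x_d\rangle$.

Besides Banach's open mapping theorem we use the following textbook facts. For (a)--(c) see \cite[Secs.~2.2, 3.1]{B} and \cite[Sec.~6.1]{BGR}.
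\begin{itemize}
\item[(a)] The ring $K\langle x_1,\dots,x_d\rangle$ is noetherian, regular of dimension $d$, and factorial. In particular its Picard group is zero.
\item[(b)] Every non-zero affinoid algebra is a finite extension of a Tate algebra, and its residue fields at maximal ideals are finite over $K$. A finite algebra over an affinoid algebra is affinoid.
\item[(c)] A homomorphism $A\to B$ of affinoid algebras is continuous, hence maps $A^\circ$ to $B^\circ$. For $f_1,\dots,f_m\in B^\circ$ it extends uniquely to a homomorphism $A\langle t_1,\dots,t_m\rangle\to B$ with $t_i\mapsto f_i$.
\item[(d)] A finite injective homomorphism of regular noetherian domains is flat. This is a case of \cite[Thm.~23.1]{M}, whose dimension hypothesis holds by going-down.
\end{itemize}

Let $P$ be an $A\langle t\rangle$-module and $B$ an affinoid $A$-algebra. For $f\in B^\circ$ we denote by $P(f)$ the base change of $P$ along the $A$-algebra homomorphism $A\langle t\rangle\to B$, $t\mapsto f$. By the uniqueness in (c), every homomorphism $\beta\colon B\to B'$ of affinoid $A$-algebras gives an isomorphism
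\begin{equation}\label{eq.bc}
P(f)\otimes_BB'\cong P(\beta(f)).
\end{equation}

\section{Noether normalizations and their differents}\label{sec.diff}

In this section $A$ is a smooth affinoid algebra which is a domain. The first lemma is a variant of known results, compare \cite[Satz~1.12]{Ki} and \cite[Lem.~4.5]{DZ}. We give a direct proof.

\begin{lem}\label{lem.norm}
For every maximal ideal $\fm\subset A$ there is a finite flat homomorphism $T\to A$ from a Tate algebra such that $\Omega_{A/T}\otimes_AA/\fm=0$.
\end{lem}

\begin{proof}
Choose a finite injective homomorphism $\phi_0\colon T=K\langle x_1,\dots,x_d\rangle\to A$, so that $d=\dim A$, and put $f_i=\phi_0(x_i)$. Let $F=A/\fm$ and let $\fn$ be the kernel of the multiplication map $A\otimes_KF\to F$. Since $\fn$ is an $F$-rational point, we have
\[
V:=\Omega_{A/K}\otimes_AF\cong\fn/\fn^2.
\]
The ring $A\otimes_KF$ is regular of dimension $d$, so $\dim_FV\le d$. Pick $g_1,\dots,g_d\in A^\circ$ whose differentials span $V$. For $\epsilon\in K^\circ$ define
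\[
\phi_\epsilon\colon T\to A,\qquad x_i\mapsto f_i+\epsilon g_i.
\]
We show that $\phi_\epsilon$ has the required properties for all small $\epsilon\ne0$.

Write $\dd f_i=\sum_jc_{ij}\,\dd g_j$ in $V$. Unless $-\epsilon$ is one of the finitely many eigenvalues of the matrix $(c_{ij})$, the elements $\dd(f_i+\epsilon g_i)$ span $V$. They vanish in the quotient $\Omega_{A/T}\otimes_AF$ of $V$ formed with respect to $\phi_\epsilon$, so this quotient is zero.

For finiteness, fix a Banach algebra norm on $A$ and generators $e_1,\dots,e_r$ of $A$ as a module via $\phi_0$. Consider the bounded $K$-linear maps
\[
\Phi_\epsilon\colon T^r\to A,\qquad (p_j)\mapsto\sum_j\phi_\epsilon(p_j)e_j.
\]
For $p\in T$ the Gauss norm on $K\langle x,y\rangle$ satisfies $|p(x+\epsilon y)-p(x)|\le|\epsilon|\,|p|$. Applying the bounded homomorphism $x_i\mapsto f_i$, $y_i\mapsto g_i$, we see that $\Phi_\epsilon\to\Phi_0$ in operator norm as $\epsilon\to0$. By the open mapping theorem there is $c>0$ such that every $a\in A$ equals $\Phi_0(v)$ for some $v$ with $|v|\le c|a|$. If $\|\Phi_\epsilon-\Phi_0\|\le 1/(2c)$, then $|a-\Phi_\epsilon(v)|\le|a|/2$. Repeating this with the remainder and summing, we find that $\Phi_\epsilon$ is surjective. Thus $\phi_\epsilon$ is finite.

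Finally, proper quotients of $T$ have dimension less than $d=\dim A$. So the finite map $\phi_\epsilon$ is injective, and it is flat by (d).
\end{proof}

We call $\delta\in A^\circ$ \emph{good} if there are a finite flat homomorphism $T\to A$ from a Tate algebra and elements $a_1,\dots,a_m,b_1,\dots,b_m\in A^\circ$ such that $\delta=\sum a_ib_i$ and
\[
\omega=\sum_{i=1}^ma_i\otimes b_i\in A\otimes_TA
\]
annihilates the kernel $I$ of the multiplication map $\mu\colon A\otimes_TA\to A$. Apart from the condition of power boundedness, this says that $\delta$ lies in the Noether different $\mu(\operatorname{Ann}I)$. If $\delta$ is good and $c\in A^\circ$, then $c\delta$ is good, as one sees by replacing $a_i$ with $ca_i$.

\begin{lem}\label{lem.sum}
For some $n\ge0$ the element $\pi^n$ is a finite sum of good elements.
\end{lem}

\begin{proof}
Given a maximal ideal $\fm$, choose $T\to A$ as in Lemma~\ref{lem.norm} and put $\fM=\mu^{-1}(\fm)$. The ideal $I$ is finitely generated and $I/I^2=\Omega_{A/T}$, so
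\[
I/\fM I=\Omega_{A/T}\otimes_AA/\fm=0.
\]
By Nakayama's lemma some $\omega\in1+\fM$ annihilates $I$. For large $l$ the element $\pi^l\mu(\omega)$ is good, and it does not lie in $\fm$.

Hence the good elements generate the unit ideal of $A$, say $1=\sum c_j\delta_j$ with $c_j\in A$ and $\delta_j$ good. Multiply this equation by a power $\pi^n$ such that all $\pi^nc_j$ lie in $A^\circ$.
\end{proof}

\section{Transfer to a Tate algebra}\label{sec.transfer}

We keep the assumptions on $A$ and put $B=A\langle t\rangle$. From now on projective modules are understood to be finitely generated.

\begin{prop}\label{prop.transfer}
Let $P$ be a projective $A\langle t\rangle$-module, let $\delta\in A^\circ$ be good, and let $f\in B^\circ$. There are a Tate algebra $R$, a projective $R$-module $N$ and a projective $B$-module $Q$ with the following property: for every $g\in B^\circ$ there is a homomorphism $\rho_g\colon R\to B$ such that
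\begin{equation}\label{eq.key}
P(f+\delta g)\oplus Q\cong N\otimes_{R,\rho_g}B.
\end{equation}
\end{prop}

\begin{proof}
Choose $T\to A$ and $\omega=\sum_{i=1}^ma_i\otimes b_i$ as in the definition of a good element. Note that $A$ is a projective $T$-module. Put
\[
R=T\langle u_0,\dots,u_m\rangle,\qquad R'=A\otimes_TR,\qquad C=A\otimes_TB.
\]
The rings $R'$ and $C$ are finite over $R$ and $B$ respectively, hence affinoid. We always regard them as $A$-algebras through the \emph{first} factor, and as algebras over $R$ and $B$ through the \emph{second}. The module
\[
N=P\Bigl(1\otimes u_0+\sum_{i=1}^ma_i\otimes u_i\Bigr)
\]
is projective over $R'$, and therefore over $R$.

Let $\rho_g\colon R\to B$ be the $T$-algebra homomorphism with $u_0\mapsto f$ and $u_i\mapsto b_ig$ for $i\ge1$. Then $R'\otimes_{R,\rho_g}B=C$, so \eqref{eq.bc} applied to $\mathrm{id}\otimes\rho_g\colon R'\to C$ gives
\[
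N\otimes_{R,\rho_g}B\cong P(h),\qquad\text{where } h=1\otimes f+\omega\cdot(1\otimes g)\in C^\circ.
\]

The multiplication map $C\to B$ is a homomorphism both of $A$-algebras and of $B$-algebras, and it sends $h$ to $f+\delta g$. Let $J$ be its kernel. Tensoring $0\to J\to C\to B\to0$ with the projective $C$-module $P(h)$ and using \eqref{eq.bc}, we get an exact sequence
\[
0\to P(h)\otimes_CJ\to P(h)\to P(f+\delta g)\to0.
\]
The middle and right terms are projective over $B$. Hence the sequence splits over $B$, and $Q=P(h)\otimes_CJ$ is a projective $B$-module satisfying \eqref{eq.key}.

It remains to see that $Q$ does not depend on $g$. The ideal $J$ is generated by the elements $a\otimes1-1\otimes a$ with $a\in A$, so $\omega J=0$. Thus $J$ is a module over the affinoid $A$-algebra $\bar C=C/\omega C$, and \eqref{eq.bc} gives
\[
Q\cong P(\bar h)\otimes_{\bar C}J,
\]
where $\bar h$ is the image of $h$ in $\bar C$. But $\bar h$ equals the image of $1\otimes f$ for every $g$.
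\end{proof}

\section{Pro-homotopy invariance of \texorpdfstring{$\Pic$}{Pic}}\label{sec.pic}

We now move from $0$ to $\pi^nt$ by adding one good element at a time. This device is borrowed from the proof of Quillen's patching theorem \cite[Thm.~1]{Q}.

\begin{proof}[Proof of Theorem~\ref{thm.pic}]
Being regular, $A$ is a finite product of smooth affinoid domains. Treating each factor and taking the largest of the resulting exponents, we may assume that $A$ is a domain.

Let $L$ be an invertible module over $B=A\langle t\rangle$, let $\delta$ be good and let $f\in B^\circ$. Apply Proposition~\ref{prop.transfer} to $P=L$ and take top exterior powers in \eqref{eq.key}. As $\Pic(R)=0$ by (a), we obtain
\[
L(f+\delta g)\otimes_B\det Q\cong B\qquad\text{for all }g\in B^\circ.
\]
Comparing $g=t$ with $g=0$ yields $L(f+\delta t)\cong L(f)$.

By Lemma~\ref{lem.sum} we can write $\pi^n=\delta_1+\dots+\delta_k$ with good $\delta_j$, independently of $L$. Then we have isomorphisms of $B$-modules
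\[
L(0)\cong L(\delta_1t)\cong L(\delta_1t+\delta_2t)\cong\dots\cong L(\pi^nt).
\]
Since $L(0)=(L/tL)\otimes_AB$, this proves the first assertion.

Let $p^*\colon\Pic(A)\to\Pic(B)$ and $\sigma^*\colon\Pic(B)\to\Pic(A)$ be induced by the inclusion and by $t\mapsto0$. Both are compatible with the transition map $t\mapsto\pi t$, and $\sigma^*p^*$ is the identity. So they define mutually inverse maps of pro-abelian groups precisely when $p^*\sigma^*$ equals some iterate of the transition map. This is what we have just shown.
\end{proof}

\begin{rmk}
The proof gives explicit exponents. The algebra of Example~\ref{ex.ger} is finite free over $K\langle x\rangle$ and over $K\langle y\rangle$. The respective tensors
\[
y\otimes1+1\otimes y\qquad\text{and}\qquad x^2\otimes1+x\otimes x+1\otimes x^2
\]
show that $2y$ and $3x^2$ are good. If $|6|=1$, then $\pi=y^2-x^3$ is therefore a sum of two good elements, and one can take $n=1$. By Gerritzen's result this is optimal.
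\end{rmk}

\section{The case of \texorpdfstring{$K_0$}{K0}}\label{sec.k0}

Here, and only here, we use L\"utkebohmert's theorem \cite{L} that projective modules over a Tate algebra are free.

\begin{proof}[Proof of Theorem~\ref{thm.k0}]
We may again assume that $A$ is a domain. The module $N$ in Proposition~\ref{prop.transfer} is free, so by \eqref{eq.key} the class of $P(f+\delta g)$ in $K_0(B)$ is independent of $g$. Writing $\pi^n$ as a sum of good elements as before, we get $[P(\pi^nt)]=[P(0)]$ for every projective $B$-module $P$. Thus the $n$-th iterate of the transition map on $K_0(B)$ is $p^*\sigma^*$, and the last paragraph of the proof of Theorem~\ref{thm.pic} applies.
\end{proof}

\end{document}
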